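\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cin}{c^{\mathrm{in}}}
\newcommand{\cout}{c^{\mathrm{out}}}
\newcommand{\eu}[1]{\langle #1\rangle}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem*{dfnintro}{Definition}
\theoremstyle{remark}
\newtheorem*{remintro}{Remark}
\newtheorem{rem}[prop]{Remark}

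\title[Scattering diagrams in higher rank]{Scattering diagrams: \\ walls and the dense region in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which coefficients are non-zero, and where, in the cluster scattering diagram of an acyclic skew-symmetrizable matrix of any rank. The wall with primitive normal $n$ is the cone of weights for which $n$ is a semistable dimension vector. It carries $n$ alone, the classes $2^jn$, or all multiples of $n$, according to the sign of the Tits form. We deduce that every connected mutation-acyclic diagram is full on the interior of its dense region.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Scattering diagrams \cite{KS1} record the ordered factorizations of an element of a pro-nilpotent group. Their coefficients count rational curves \cite{GPS} and quiver representations \cite{Rei2}\cite{Bri}, and they determine the canonical bases of cluster algebras \cite{GHKK}. The first question about such a diagram is which coefficients are non-zero. For two lines in the plane it was raised in \cite{GP} and answered by Gr\"afnitz and Luo \cite{GL}. Here we answer it for acyclic cluster scattering diagrams of every rank.

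A \emph{seed} consists of a skew-symmetric form $\omega$ on $N=\ZZ^r$ and positive integers $d_1,\dots,d_r$ such that $b_{ij}=\omega(e_i,e_j)/d_i\in\ZZ$. Every skew-symmetrizable matrix $B=(b_{ij})$ comes from a seed. Let $n\in N^+=\ZZ_{\geq0}^r\setminus\{0\}$ be primitive. At a general point $\theta$ of the hyperplane $n^\perp$, the scattering diagram of the seed carries a product of dilogarithms
\[ \prod_{k>0}\Psi(kn)^{c_{kn}(\theta)}, \]
where $\Psi(kn)$ corresponds to the wall function $1+z^{kn}$ (see \S\ref{S:scat}). We say that a class $m\in N^+$ \emph{occurs} if $c_m(\theta)\neq0$ for some $\theta$.

\begin{dfnintro}
A seed is \emph{acyclic} if, after renumbering, $\omega_{ij}:=\omega(e_i,e_j)\geq0$ for all $i<j$. It then defines a valued quiver with Euler form
\[ \eu{x,y}=\sum_i d_ix_iy_i-\sum_{i<j}\omega_{ij}x_jy_i . \]
Let $W(n)\subset n^\perp$ be the cone of weights for which $n$ is a semistable dimension vector. It is rational polyhedral and can be computed from the Euler form (see \S\ref{S:quiv}).
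\end{dfnintro}

\begin{thmintro}\label{thm:walls}
Consider an acyclic seed. Let $n\in N^+$ be primitive and $\theta\in n^\perp$ general. If $\theta\notin W(n)$, then $c_{kn}(\theta)=0$ for all $k$. If $\theta\in W(n)$, the following holds.
\begin{enumerate}[(a)]
\item If $\eu{n,n}>0$, then $c_n(\theta)=1/\eu{n,n}$ and $c_{kn}(\theta)=0$ for $k>1$.
\item If $\eu{n,n}=0$, then $c_{kn}(\theta)\neq0$ if and only if $k\in\{1,2,4,8,\dots\}$.
\item If $\eu{n,n}<0$, then $c_{kn}(\theta)\neq0$ for every $k>0$.
\end{enumerate}
\end{thmintro}

\begin{remintro}
The theorem is known in rank two \cite{GL}, and we use that case. The diagrams of finite and affine type were constructed in \cite{Rea}\cite{RS}. For skew-symmetric $B$ one obtains non-vanishing from \cite{Bri} and the intersection cohomology theorem of \cite{MR}, see also \cite{DM}. The new case is wild skew-symmetrizable type of rank at least three. Unfolding to a quiver does not in general bring it within the scope of \cite{MR}, because the unfolded weight need not be generic.
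\end{remintro}

Reading and Stella \cite{RS} ask whether all walls of a cluster scattering diagram are orthogonal to roots. For acyclic seeds we get a positive answer.

\begin{corintro}\label{cor:roots}
For an acyclic seed, each hyperplane contains at most one maximal wall. This wall is convex, and its primitive normal is a root.
\end{corintro}

Counting polynomials of valued quivers can have negative coefficients, so it is not clear that they survive the limit $q\to1$. Theorem \ref{thm:walls} shows that they do.

\begin{corintro}\label{cor:count}
Let $n$ be primitive and $\theta\in W(n)$ general. Then $(q-1)\sum_V|\Aut V|^{-1}$, summed over the $\theta$-stable $\FF_q$-representations of class $n$, is a rational function of $q$ with a positive value at $q=1$.
\end{corintro}

The second theorem describes the classes that occur without reference to representations.

\begin{dfnintro}
The \emph{mutation} $\mathbf T_k$ replaces $B$ by its matrix mutation at $k$, and the coordinate $n_k$ of $n\in\RR^r$ by
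\[ -n_k+\max\Big(\sum_j[b_{kj}]_+n_j,\ \sum_j[-b_{kj}]_+n_j\Big),\qquad [x]_+=\max(x,0). \]
The \emph{dense region} $\Phi\subset\RR^r$ is the closed cone of vectors which stay in $\RR^r_{\geq0}$ under every sequence of mutations.
\end{dfnintro}

\begin{thmintro}\label{thm:dense}
Let $B$ be connected and mutation equivalent to an acyclic matrix, and let $n\in N^+$, not necessarily primitive.
\begin{enumerate}[(a)]
\item If $n$ lies in the interior of $\Phi$, then $n$ occurs.
\item If $n\notin\Phi$, then $n$ occurs if and only if some sequence of mutations takes it to a basis vector.
\end{enumerate}
\end{thmintro}

\begin{remintro}
Points on the boundary of $\Phi$ are decided by Theorem \ref{thm:walls} in an acyclic seed. Part (b) holds for every $B$. We do not obtain a classification for matrices that are not mutation-acyclic, see Example \ref{ex:markov}.
\end{remintro}

To prove Theorem \ref{thm:walls} we follow a wall backwards along the attractor flow \cite{KS2}\cite{AB} until it leaves $W(n)$. There the general representation breaks into exactly two pieces, as in the work of Schofield \cite{Sch} and Derksen--Weyman \cite{DW}. We then show that the two corresponding walls scatter to give all the required multiples of $n$.

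\section{Preliminaries}

\subsection{Scattering diagrams}\label{S:scat}

Fix a seed. Put $M_\RR=\Hom(N,\RR)$ and $|n|=\sum n_i$, and write $\theta_n=\omega(n,\cdot)\in n^\perp$. Let $G$ be the pro-nilpotent group of the Lie algebra
\[ \prod_{n\in N^+}\QQ z^n,\qquad [z^x,z^y]=\omega(x,y)z^{x+y}, \]
and let $\Psi(n)=\exp\sum_{j>0}(-1)^{j+1}z^{jn}/j^2$. Conjugation by $\Psi(n)^s$ is given by
\begin{equation}\label{eq:ad}
z^m\mapsto\sum_{j\geq0}\binom{s\,\omega(n,m)}{j}z^{m+jn}.
\end{equation}

For $\theta\in M_\RR$, every $g\in G$ factors uniquely as $g=g_+^\theta g_0^\theta g_-^\theta$, where the three terms are supported on classes with $\theta>0$, $\theta=0$ and $\theta<0$. A consistent scattering diagram is equivalent to an element $g$, its wall-crossing at $\theta$ being $g_0^\theta$ \cite{KS2}, \cite[Theorem 1.17]{GHKK}. With our signs, a wall in $n^\perp$ is incoming if it contains $-\theta_n$. The \emph{cluster scattering diagram} is the consistent diagram whose only incoming walls are $(e_i^\perp,\Psi(e_i)^{1/d_i})$. From now on $g$ denotes its group element. For an acyclic seed it is the well-known product
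\begin{equation}\label{eq:g}
g=\Psi(e_1)^{1/d_1}\cdots\Psi(e_r)^{1/d_r},
\end{equation}
as we check again in Remark \ref{rem:g}.

\begin{dfn}
Let $n\in N^+$ be primitive. A point $\theta\in n^\perp$ is \emph{general} if $\theta^\perp\cap N=\ZZ n$. The \emph{coefficients} at such a point are defined by $g_0^\theta=\prod_{k>0}\Psi(kn)^{c_{kn}(\theta)}$.
\end{dfn}

The number $c_m(\theta)$ depends only on the signs of $\theta$ on the finitely many classes in $N^+$ of degree at most $|m|$.

\begin{dfn}
A \emph{factor} of class $m\in N^+$ is an element $\Psi(m)^s$ with $s>0$ and $sm\in\bigoplus_i\ZZ e_i/d_i$. In particular $s\,\omega(m,\cdot)$ is integral on $N$.
\end{dfn}

\begin{prop}[{\cite[Theorem 1.13]{GHKK}}, see also \cite{Nak}]\label{prop:pos}
For any seed, $\Psi(m)^{c_m(\theta)}$ is either trivial or a factor.
\end{prop}

\subsection{The change of lattice trick}

Let $c_{a,b}^{\mu,\nu}$ be the exponent of $1+x^ay^b$ in the planar diagram with initial functions $(1+x)^\mu$ and $(1+y)^\nu$.

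\begin{prop}\label{prop:two}
Let $\Psi(m)^s$ and $\Psi(m')^t$ be factors with $w=\omega(m,m')>0$. Put $\mu=sw$ and $\nu=tw$. Then
\[ \Psi(m)^s\,\Psi(m')^t=\Psi(m')^t\Big(\prod_{a,b>0}\Psi(am+bm')^{\gamma_{a,b}}\Big)\Psi(m)^s,\qquad \gamma_{a,b}=\frac{c_{a,b}^{\mu,\nu}}{w\gcd(a,b)}, \]
where the product is ordered by increasing $a/b$. Each term is trivial or a factor, and:
\begin{enumerate}[(a)]
\item $\gamma_{a,1}=t\binom{\mu}{a}$ and $\gamma_{1,b}=s\binom{\nu}{b}$.
\item If $a^2/\mu+b^2/\nu<ab$, then $\gamma_{a,b}>0$.
\item If $a,b$ are coprime and $a^2/\mu+b^2/\nu=ab$, then $\mu\nu=4$, and $\gamma_{ka,kb}>0$ if and only if $k$ is a power of two.
\end{enumerate}
\end{prop}

\begin{proof}
The elements $z^{am+bm'}/w$ satisfy the relations of the standard planar Lie algebra, which gives the formula. By Proposition \ref{prop:pos} in rank two, $\gamma_{a,b}\geq0$ and $\gamma_{a,b}(am+bm')\in\ZZ sm+\ZZ tm'$. So the non-trivial terms are factors.

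Part (a) follows from \eqref{eq:ad}, and (b) is \cite[Theorem 1(a)]{GL}. In (c) the discriminant $(\mu\nu-2)^2-4$ is a square, so $\mu\nu=4$. Up to symmetry, the function on the ray is $(1-u)^{-4}$ with $u=xy$, or $(1+u)^2(1-u)^{-4}$ with $u=x^2y$ \cite{Rei2}\cite{Rea}. Now use $(1-u)^{-1}=\prod_{j\geq0}(1+u^{2^j})$.
\end{proof}

\subsection{Deformations}

We use an algebraic form of the deformation argument of \cite{GPS}, which is essentially the ordering lemma of \cite{Nak}.

Let $L\subset N$ be a sublattice of rank two on which $\omega$ is non-zero. For $x,y\in L^+=L\cap N^+$ write $x\prec y$ if $\omega(x,y)>0$. This totally orders the rays of $L^+$. Fix $D$ and compute modulo degrees greater than $D$. A \emph{word} is a finite product of factors whose classes lie in $L^+$ and have degree at most $D$. An \emph{inversion} is a pair of factors of classes $x\prec y$, with the first to the left of the second.

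\begin{lem}\label{lem:sort}
Every word equals a word without inversions which contains all the original factors. For each inversion of the original word, it also contains the factors of degree at most $D$ that Proposition \ref{prop:two} produces from this pair.
\end{lem}

\begin{proof}
Give an inversion of classes $x,y$ the weight $|x|+|y|\leq2D$. If there is an inversion, then there is an adjacent one, and we apply Proposition \ref{prop:two} to it. This removes the inversion and keeps the relative order of all other pairs of old factors. The new factors have degree at least $|x|+|y|$, so all new inversions have larger weight. Hence the list of the numbers of inversions of weight $2,3,\dots,2D$ decreases lexicographically, and the process ends. No factor is ever removed, and each original inversion is undone at some step.
\end{proof}

In particular, an inversion of classes $x,y$ with $|x+y|\leq D$ can be \emph{glued}. By this we mean sorting the subword from the first factor to the second. This creates a factor of class $x+y$ and leaves the rest of the word unchanged.

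\begin{dfn}
A point $\theta_0\in M_\RR$ is a \emph{joint} if $L=\theta_0^\perp\cap N$ has rank two and $\omega|_L\neq0$. We write $\cin_m$ and $\cout_m$ for the exponents of $\Psi(m)$ in the factorizations of $h=g_0^{\theta_0}$ in increasing and in decreasing order.
\end{dfn}

Inserting these factorizations into $g=g_+^{\theta_0}hg_-^{\theta_0}$ gives
\begin{equation}\label{eq:inout}
\cin_m=c_m(\theta_0-\epsilon\theta_m),\qquad \cout_m=c_m(\theta_0+\epsilon\theta_m)
\end{equation}
for small $\epsilon>0$. These two points are general for all but countably many $\epsilon$. By Proposition \ref{prop:pos} the increasing factorization is a word. By Lemma \ref{lem:sort}, $\cout_m\geq\cin_m$, and $\cout_m>0$ as soon as some word for $h$ contains a factor of class $m$.

\begin{lem}\label{lem:flow}
Let $n\in N^+$. For a dense set of general $\theta\in n^\perp$, every point of the line $\theta+\RR\theta_n$ is general or a joint. On such a line $c_n(\theta+t\theta_n)$ is non-decreasing in $t$.
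\end{lem}

\begin{proof}
Let $L'\ni n$ be a sublattice of rank three. The line meets $L'^\perp$ only if $\theta$ lies in the proper subspace $L'^\perp+\RR\theta_n$ of $n^\perp$. We avoid these countably many subspaces. If a point of the line vanishes on some $m\in N\setminus\QQ n$, then $\omega(n,m)\neq0$ because $\theta(m)\neq0$. So this point is a joint. The coefficient changes at only finitely many joints, and there $\cout_n\geq\cin_n$.
\end{proof}

\subsection{Relation with quiver representations}\label{S:quiv}

Let the seed be acyclic. We have $\omega(x,y)=\eu{x,y}-\eu{y,x}$, and we put $(x,y)=\eu{x,y}+\eu{y,x}$.

Let $\Lambda_q$ be the species over $\FF_q$ with the field $\FF_{q^{d_i}}$ at the vertex $i$, and the bimodule $\FF_{q^{\omega_{ij}}}$ on an arrow $j\to i$ whenever $\omega_{ij}>0$. It is hereditary with Euler form $\eu{\cdot,\cdot}$. Over $\overline\FF_q$ it becomes the path algebra of a quiver $\tilde Q$ \cite{DD}\cite{Hub}. This quiver has vertices $(i,a)$ for $a\in\ZZ/d_i$, and an arrow $(j,s)\to(i,s)$ for each $s\in\ZZ/\omega_{ij}$ whenever $\omega_{ij}>0$. Adding $1$ to the second index defines an automorphism $\sigma$ of $\tilde Q$.

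We identify $N$ with the $\sigma$-invariant dimension vectors, which preserves the Euler form. A linear form on $N$ is evaluated on any dimension vector $e$ of $\tilde Q$ through its $\sigma$-average $\bar e\in N_\QQ$.

\begin{dfn}
A representation is \emph{$\theta$-semistable} \cite{Kin} if $\theta$ vanishes on it and is non-positive on its subrepresentations. The cone $W(n)$ consists of those $\theta$ for which $\tilde Q$ has a $\theta$-semistable representation of dimension vector $n$ over an algebraically closed field.
\end{dfn}

Thus $W(n)$ is cut out of $n^\perp$ by the inequalities $\theta(\bar e)\leq0$, where $e$ runs through the dimension vectors of subrepresentations of the general representation. A general point of $W(n)$ lies in its interior relative to $n^\perp$. A representation of $\Lambda_q$ is semistable if and only if its base change is, because the Harder--Narasimhan filtration descends.

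Given $\theta$, the \emph{slope} of $m\in N^+$ is $\theta(m)/|m|$. We call $m$ \emph{slope-semistable} if the weight $\theta-\frac{\theta(m)}{|m|}|\cdot|$ lies in $W(m)$.

\begin{prop}\label{prop:HN}
\begin{enumerate}[(a)]
\item If $x,y$ are slope-semistable and $x$ has the larger slope, then $\eu{x,y}\leq0$.
\item Every $n\in N^+$ has exactly one decomposition $n=n^1+\dots+n^t$ into slope-semistable classes of strictly decreasing slopes with $\eu{n^i,n^j}=0$ for $i<j$. It is the Harder--Narasimhan type of the general representation.
\item $W(kn)=W(n)$ for all $k>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) holds for all dimension vectors of $\tilde Q$, because there are no non-zero maps from a semistable representation to one of smaller slope. By \cite[\S3]{Rei1}, every sequence of slope-semistable dimension vectors with decreasing slopes and sum $n$ is the type of a non-empty stratum, of codimension $-\sum_{i<j}\eu{n^i,n^j}$. Exactly one stratum has codimension zero, so its type is $\sigma$-invariant. Together with (a) this gives (b).

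Direct sums give $W(n)\subset W(kn)$. If $\theta\in n^\perp\setminus W(n)$, then $t\geq2$ in (b). Multiplying this decomposition by $k$ shows that $\theta\notin W(kn)$.
\end{proof}

Part (b) is a recursion for $W(n)$ which involves only the Euler form. In particular $W(n)$ does not depend on the field.

\subsection{Mutations}

Here the seed is arbitrary. Mutation keeps the $d_i$ fixed, and each $\mathbf T_k$ is an involution.

\begin{prop}\label{prop:mut}
If $n\notin\ZZ e_k$ occurs, then $\mathbf T_k(n)$ lies in $N^+$ and occurs for the mutated seed.
\end{prop}

\begin{proof}
For $\varepsilon=\pm1$ let $n^\varepsilon$ be obtained from $n$ by replacing $n_k$ with $-n_k+\sum_j[\varepsilon b_{kj}]_+n_j$. Mutation invariance \cite[Theorem 1.24]{GHKK} gives the following: if $c_n(\theta)\neq0$ and $\varepsilon\,\theta(e_k)<0$, then $n^\varepsilon$ occurs for the mutated seed.

Now $\theta_n(e_k)=-d_k\sum_jb_{kj}n_j$. If this is zero, then $n^+=n^-=\mathbf T_k(n)$. Otherwise, by Lemma \ref{lem:flow}, we can move $\theta$ so that $\theta(e_k)$ has the sign of $\theta_n(e_k)$. This selects the larger of the two sums.
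\end{proof}

\section{The walls}

In this section the seed is acyclic. We prove Theorem \ref{thm:walls} by induction on $|n|$.

\subsection{The base cases}

We compare the product \eqref{eq:g} with point counts, following \cite{Rei1}. Let $\mathcal O\subset\QQ(v)$ be the ring of functions with no pole in $[1,\infty)$, and put $[a]=(v^a-v^{-a})/(v-v^{-1})$. Consider the Lie algebra $\prod_n\mathcal Oz^n$ with $[z^x,z^y]=[\omega(x,y)]z^{x+y}$. In its group put
\[ \mathbf\Psi_d(n)=\exp\sum_{j>0}\frac{(-1)^{j+1}}{j\,[dj]}z^{jn},\qquad \mathbf g=\mathbf\Psi_{d_1}(e_1)\cdots\mathbf\Psi_{d_r}(e_r). \]
At $v=1$ these become $\Psi(n)^{1/d}$ and $g$. The factorization $\mathbf g=\mathbf g^\theta_+\mathbf g^\theta_0\mathbf g^\theta_-$ commutes with specializing $v$.

At $v=\sqrt q$ we write $z^n=Y^n/(v-v^{-1})$, where $Y^xY^y=v^{\omega(x,y)}Y^{x+y}$. For a class $\mathcal C$ of representations of $\Lambda_q$ put
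\[ [\mathcal C]=\sum_{V\in\mathcal C/\cong}\frac{v^{\eu{V,V}}}{|\Aut V|}\,Y^{\dim V}. \]
Suppose $\mathcal C$ consists of the representations having a subobject in $\mathcal A$ with quotient in $\mathcal B$, and that this subobject is unique. Then $[\mathcal C]=[\mathcal A][\mathcal B]$ by Riedtmann's formula. If $\mathcal C$ consists of the direct sums of copies of one object of class $n$ with endomorphism ring $\FF_{q^d}$, where $d=\eu{n,n}$, then $[\mathcal C]=\mathbf\Psi_d(n)$ by Euler's identity. Filtering by the vertices shows that $\mathbf g$ counts all representations. The Harder--Narasimhan filtration then gives
\begin{equation}\label{eq:count}
\mathbf g_0^\theta|_{v=\sqrt q}=[\theta\text{-semistable representations of }\Lambda_q].
\end{equation}

\begin{prop}\label{prop:base}
Let $n$ be primitive and $\theta\in n^\perp$ general.
\begin{enumerate}[(a)]
\item If $\theta\notin W(n)$, then $g_0^\theta=1$.
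\item If $\theta\in W(n)$ and $\eu{n,n}>0$, then $g_0^\theta=\Psi(n)^{1/\eu{n,n}}$.
\end{enumerate}
\end{prop}

\begin{proof}
The coefficients of $\log\mathbf g_0^\theta$ are rational functions, so it suffices to evaluate \eqref{eq:count} for infinitely many $q$. In case (a) there are no non-zero semistable representations, by Proposition \ref{prop:HN}(c).

In case (b) take $q$ to be a large power of a fixed prime. The semistable locus of class $n$ is a non-empty open subset of an affine space. Its complement lies in a hypersurface whose degree does not depend on $q$, so it has an $\FF_q$-point $X$. Since $n$ is primitive and $\theta$ is general, $X$ is stable. Any stable $X'$ has $\eu{X,X'}>0$, so $\Hom(X,X')\neq0$ and $X'\cong X$. The group $\Ext^1(X,X)$ is a vector space over the field $\End(X)$. It is smaller than $\End(X)$, so it is zero. Hence every semistable representation is a direct sum of copies of $X$, and $\mathbf g_0^\theta=\mathbf\Psi_{\eu{n,n}}(n)$.
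\end{proof}

\begin{lem}\label{lem:exit}
Let $n$ be primitive and not a basis vector. If $W(n)$ contains a general point, then $-\theta_n\notin W(n)$.
\end{lem}

\begin{proof}
Let $i$ be the smallest index with $n_i\neq0$. In every representation of class $n$, the spaces over $i$ form a subrepresentation. If $-\theta_n\in W(n)$, then $\sum_{j>i}\omega_{ij}n_j=\omega(e_i,n)\leq0$. So $i$ is not joined to the rest of the support, and this subrepresentation is a direct summand. Then $W(n)\subset e_i^\perp$, a contradiction.
\end{proof}

\begin{rem}\label{rem:g}
These two proofs used only the product \eqref{eq:g}. They show that its incoming walls are exactly the initial ones, which confirms \eqref{eq:g}.
\end{rem}

\subsection{Semistable classes at a joint}

Fix a joint $\theta_0$, with lattice $L$ and element $h=g_0^{\theta_0}$.

\begin{dfn}
A class $m\in L^+$ is \emph{entering} if $\theta_0-\epsilon\theta_m\in W(m)$ for small $\epsilon>0$. It is \emph{leaving} if $\theta_0+\epsilon\theta_m\in W(m)$ for small $\epsilon>0$.
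\end{dfn}

Both properties depend only on the ray of $m$. By Proposition \ref{prop:base}(a) and \eqref{eq:inout}, $\cin_m=0$ unless $m$ is entering, and $\cout_m=0$ unless $m$ is leaving.

\begin{lem}\label{lem:joint}
\begin{enumerate}[(a)]
\item Let $x\prec y$. If both are entering, then $\eu{x,y}\leq0$. If both are leaving, then $\eu{y,x}\leq0$.
\item Let $n\in L^+$ be leaving but not entering. Then $n=am+bm'$ with integers $a,b>0$ and primitive entering classes $m\prec m'$ such that $\eu{m,m'}=0$. No class strictly between $m$ and $m'$ is entering.
\item In (b), every entering class $e$ with $e\prec m$ or $e\succ m'$ satisfies $(n,e)<0$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $n\in L^+$. For $e\in L$ and $m\in L^+$ we have
\[ \omega(e,n)-\frac{\omega(m,n)}{|m|}|e|=\frac{|n|}{|m|}\,\omega(e,m). \]
The inequalities of $W(m)$ which are tight at $\theta_0$ are given by vectors in $L_\QQ$. So for small $\epsilon$, a class in $L^+$ is entering if and only if it is slope-semistable for $\theta_0-\epsilon\theta_n$, and the slope decreases along $\prec$. The same holds for leaving classes and $\theta_0+\epsilon\theta_n$, with the slope increasing. Thus (a) is Proposition \ref{prop:HN}(a).

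For (b), apply Proposition \ref{prop:HN}(b) to $\theta_0-\epsilon\theta_n$. We have $\theta_0\in W(n)$, so the general representation is $\theta_0$-semistable. For small $\epsilon$ it follows that $\theta_0$ vanishes on each step of its filtration. Hence $n=n^1+\dots+n^t$ with $t\geq2$, entering classes $n^1\prec\dots\prec n^t$, and $\eu{n^1,n^t}=0$. A class strictly between $n^1$ and $n^t$ has a multiple $\alpha n^1+\beta n^t$ with integers $\alpha,\beta>0$. By the uniqueness in Proposition \ref{prop:HN}(b), it is not entering. In particular $t=2$.

For (c), if $e\prec m$ then $\eu{e,n}\leq0$ by (a), so $(n,e)=2\eu{e,n}-\omega(e,n)<0$. If $e\succ m'$, then likewise $(n,e)=2\eu{n,e}-\omega(n,e)<0$.
\end{proof}

We will use the following observation twice. Suppose an element of $G$ is supported on classes of $L^+$ lying weakly on one side of a ray. Then its increasing and decreasing factorizations have the same term on that ray. Indeed, deleting all other classes is a homomorphism.

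\begin{lem}\label{lem:cross}
If $n\in L^+$ is entering and $\eu{n,n}=0$, then $\cout_{kn}=\cin_{kn}$ for all $k$.
\end{lem}

\begin{proof}
As in the last proof, Lemma \ref{lem:joint}(a) gives $(n,e)<0$ for every entering class $e\notin\QQ n$. The linear form $(n,\cdot)$ vanishes on $n$. So all these classes lie on one side of $n$.
\end{proof}

\subsection{Induction step}

\begin{prop}\label{prop:step}
Let $n\in L^+$ be primitive with $\eu{n,n}\leq0$, and suppose $n$ is leaving but not entering. Assume Theorem \ref{thm:walls} for primitive classes of smaller degree. If $\eu{n,n}<0$, then $\cout_{kn}>0$ for all $k$. If $\eu{n,n}=0$, then $\cout_{kn}>0$ if and only if $k$ is a power of two.
\end{prop}

\begin{proof}
Write $n=am+bm'$ as in Lemma \ref{lem:joint}(b), and put $w=\omega(m,m')=-\eu{m',m}>0$. Then $a,b$ are coprime and
\begin{equation}\label{eq:norm}
\eu{n,n}=a^2\eu{m,m}+b^2\eu{m',m'}-abw.
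\end{equation}
In the increasing word for $h$, the factors on the ray of $m$ are followed directly by those on the ray of $m'$. Theorem \ref{thm:walls} applies to both rays, since $|m|,|m'|<|n|$. Fix $k$ and take $D=k|n|$.

\smallskip
\emph{Case 1: $\eu{m,m}>0$ and $\eu{m',m'}>0$.} Each ray carries a single factor. Proposition \ref{prop:two} applies to them with $\mu=w/\eu{m,m}$ and $\nu=w/\eu{m',m'}$, and
\[ \eu{n,n}=w\,(a^2/\mu+b^2/\nu-ab). \]
If this is negative, then $\cout_{kn}>0$ by Proposition \ref{prop:two}(b) and Lemma \ref{lem:sort}. If it is zero, then $\mu\nu=4$. So the symmetric form is semidefinite on $L$, and $(n,\cdot)$ vanishes on $L$. By Lemma \ref{lem:joint}(c) there are no further entering rays. Hence $h$ is the product of the two factors, and Proposition \ref{prop:two}(c) gives the claim.

\smallskip
\emph{Case 2: $\eu{m,m}\leq0$ and $\eu{m',m'}\leq0$.} Here $\eu{n,n}<0$. Write $ka=\sum a_i$ and $kb=\sum b_j$ as sums of distinct powers of two. The word contains factors of classes $a_im$ and, to their right, factors of classes $b_jm'$. Glue the innermost two. The new class lies strictly between $m$ and $m'$, and this remains true after adding multiples of $m$ or $m'$. So we can glue in the other chosen factors one at a time, working outwards. This creates a factor of class $kn$.

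\smallskip
\emph{Case 3: $\eu{m,m}>0\geq\eu{m',m'}$.} The ray of $m$ carries the single factor $P=\Psi(m)^s$ with $s=1/\eu{m,m}$. Put $\mu=sw\in\ZZ_{>0}$. Since $\cout_m\geq\cin_m>0$, the class $m$ is leaving. Lemma \ref{lem:joint}(a) gives $0\geq\eu{n,m}=a\eu{m,m}-bw$, that is,
\[ a\leq\mu b. \]
Now \eqref{eq:norm} expresses $\eu{n,n}=a(a-\mu b)\eu{m,m}+b^2\eu{m',m'}$ as a sum of two non-positive terms. There are three possibilities.

(i) Suppose $a<\mu b$, so that $\eu{n,n}<0$. Write $kb=b_1+\dots+b_l$ as a sum of distinct powers of two, and let $U_i$ be the factor of class $b_im'$. Factors on one ray commute, so we may assume that the word contains
\[ PU_1\cdots U_l=(PU_1P^{-1})\cdots(PU_lP^{-1})P. \]
By Proposition \ref{prop:two}(a), $PU_iP^{-1}$ is a word with a factor of class $jm+b_im'$ for each $0\leq j\leq\mu b_i$, up to the degree bound. As $0<ka<\mu kb$, there is an index $p$ and a decomposition $ka=a_1+\dots+a_l$ with
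\[ a_i=\mu b_i\quad(i<p),\qquad 0<a_p\leq\mu b_p,\qquad a_i=0\quad(i>p). \]
Choose a factor of class $x_i=a_im+b_im'$ in the $i$-th bracket.

First glue $x_{p+1},\dots,x_l$ to $x_p$ in turn. This is possible because these classes are multiples of $m'$, while each partial sum has a positive coefficient of $m$. Then glue $x_{p-1},\dots,x_1$ from the left. These classes are multiples of $\mu m+m'$. Each partial sum $\alpha m+\beta m'$ now has $\mu\beta-\alpha=k(\mu b-a)>0$, so it forms an inversion with the next one. We end with a factor of class $kn$.

(ii) Suppose $a=\mu b$ and $\eu{m',m'}<0$, so that $\eu{n,n}<0$. The word contains a factor of class $kbm'$. By Proposition \ref{prop:two}(a), it scatters with $P$ to give the class $\mu kb\,m+kb\,m'=kn$.

(iii) Suppose $a=\mu b$ and $\eu{m',m'}=0$. Then $n=\mu m+m'$ and $\eu{n,n}=0$. Since $(n,m)=w>0$, the form $(n,\cdot)$ is positive on all classes $e\prec n$. By Lemma \ref{lem:joint}(c), no class $e\prec m$ is entering. So
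\[ h=PH=(PHP^{-1})P, \]
where $H$ is supported on classes $e$ with $\omega(m',e)\geq0$. By \eqref{eq:ad}, conjugation by $P$ turns $z^e$ into a combination of the $z^{e+jm}$ with $0\leq j\leq s\,\omega(m,e)$. For these,
\[ \omega(n,e+jm)=\omega(m',e)+w\big(s\,\omega(m,e)-j\big)\geq0. \]
Equality holds only if $e$ is a multiple of $m'$ and $j$ is maximal. In that case the binomial coefficient is $1$, and $e+jm$ is the same multiple of $n$. Hence $PHP^{-1}$ is supported weakly on one side of $n$, and $\cout_{kn}=\cin_{km'}$. By induction this is non-zero exactly when $k$ is a power of two.

\smallskip
\emph{Case 4: $\eu{m,m}\leq0<\eu{m',m'}$.} This is Case 3 with $m$ and $m'$ exchanged, all words reversed and the Euler form transposed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:walls}]
By Proposition \ref{prop:base} we may assume that $\theta\in W(n)$ and $\eu{n,n}\leq0$. Fix $k$. A small change of $\theta$ keeps it in $W(n)$ and does not change $c_{kn}(\theta)$. So we may assume that $\theta$ is as in Lemma \ref{lem:flow}.

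By Lemma \ref{lem:exit} there is a largest $t_0>0$ such that $\theta_0=\theta-t_0\theta_n$ lies in $W(n)$. This boundary point is not general, so it is a joint. There $n$ is leaving but not entering, and Proposition \ref{prop:step} determines whether $\cout_{kn}$ vanishes. Lemma \ref{lem:flow} gives $c_{kn}(\theta)\geq\cout_{kn}$, which proves (c). At every joint strictly between $\theta_0$ and $\theta$ the class $n$ is entering. So if $\eu{n,n}=0$, Lemma \ref{lem:cross} gives $c_{kn}(\theta)=\cout_{kn}$, which proves (b).
\end{proof}

\section{The dense region}

\subsection{Inside the dense region}

Mutations are homeomorphisms which preserve the lattice and identify the dense regions. The region $\Phi$ contains no non-zero multiple of a basis vector. So by Proposition \ref{prop:mut} it suffices to prove Theorem \ref{thm:dense}(a) for a connected acyclic seed. We may assume $r\geq2$, as $\Phi=\{0\}$ for $r=1$.

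We recall three facts on general representations of $\tilde Q$ \cite{Kac}, \cite[Theorems 4.1 and 6.1]{Sch}. They hold in any characteristic \cite{CB}.
\begin{enumerate}[(G1)]
\item The general representation of dimension vector $n$ is a direct sum $X=\bigoplus X_a$ of general representations of Schur roots $\beta_a$, with $\Ext^1(X_a,X_b)=0$ for $a\neq b$. The multiset of the $\beta_a$ is unique, hence $\sigma$-invariant.
\item If $\beta_a$ and $\beta_b$ are imaginary and $a\neq b$, then $\Hom(X_a,X_b)=0$.
\item A proper non-zero subrepresentation of $X_a$ of dimension vector $e$ satisfies $\eu{\beta_a,e}<\eu{e,\beta_a}$.
\end{enumerate}

\begin{lem}\label{lem:imag}
If $n\in\Phi\cap N^+$, then all $\beta_a$ are imaginary.
\end{lem}

\begin{proof}
Suppose not. The summands in the $\sigma$-orbit of a real root add up to a rigid representation with invariant dimension vector. For large $q$ its open orbit contains a representation of $\Lambda_q$. Let $V$ be an indecomposable summand of the latter. Then $V$ is rigid. After base change it is a summand of $X$, with $\Ext^1(V,X)=\Ext^1(X,V)=0$.

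By \cite[Theorem 1.1]{Rup}, the non-initial cluster variables of the quantum cluster algebra of $B$, specialized at $q$, are exactly the characters of the indecomposable rigid representations of $\Lambda_q$. The character of $V$ is a sum with positive coefficients over the subrepresentations $E\subset V$. In the term for $E$, the initial variable $x_j$ has exponent
\[ -\big(\eu{E,e_j}+\eu{e_j,V/E}\big)/d_j. \]

Give $x_j$ the degree $d_jn_j$, and the frozen variables degree zero. The degree of a Laurent polynomial is the largest degree of its terms. It is additive on products, and by positivity no cancellation takes place in an exchange relation. Since $d_jb_{jk}=-d_kb_{kj}$, the degrees of the cluster variables, divided by the $d_j$, therefore transform by the maps $\mathbf T_k$. As $n\in\Phi$, every cluster variable has non-negative degree.

On the other hand, $\Ext^1(E,X)=\Ext^1(X,V/E)=0$ because the category is hereditary. So the term for $E$ has degree
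\[ -\eu{E,n}-\eu{n,V/E}=-\dim\Hom(E,X)-\dim\Hom(X,V/E). \]
This is negative for every $E$, as $V$ is a summand of $X$. We have a contradiction.
\end{proof}

Let $\mathcal W$ be the group generated by the reflections $s_i(x)=x-(x,e_i)e_i/d_i$. Put $Z=\{x\in N^+\mid\mathcal Wx\subset N^+\}$. An element $x\in Z$ of minimal degree in its orbit has $(x,e_i)\leq0$ for all $i$. Hence $(x,x)\leq0$ on $Z$.

Each $s_i$ is a product of simple reflections of $\tilde Q$, and these permute the positive imaginary roots. So every non-empty invariant sum of positive imaginary roots lies in $Z$. By Lemma \ref{lem:imag}, $\Phi\cap N^+\subset Z$. Rational points are dense in the interior of $\Phi$, so every element of $\mathcal W$ maps this interior into $\RR_{>0}^r$.

\begin{lem}\label{lem:orth}
If $x,y\in Z$ and $(x,y)=0$, then $x+y$ is not in the interior of $\Phi$.
\end{lem}

\begin{proof}
Suppose it is. Apply an element of $\mathcal W$ so that $(x,e_i)\leq0$ for all $i$. Then $x+y$ has full support, and $(x,e_i)=0$ whenever $y_i>0$. A vertex $i$ outside the support of $x$ but adjacent to it would have $(x,e_i)<0$, hence $x_i=y_i=0$. By connectedness, $x$ has full support. For any $u\in N$ we have
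\begin{equation}\label{eq:squares}
(u,u)=\sum_i\frac{u_i^2}{x_i}(x,e_i)+\sum_{i<j}\omega_{ij}x_ix_j\Big(\frac{u_i}{x_i}-\frac{u_j}{x_j}\Big)^2 .
\end{equation}
For $u=y$ the first sum vanishes and the left side is non-positive. So $y$ is proportional to $x$, and therefore $(x,\cdot)=0$. Now \eqref{eq:squares} shows that $Z\subset\QQ x$. Then $\Phi$ has empty interior, a contradiction.
\end{proof}

\begin{prop}[Theorem \ref{thm:dense}(a)]
Let $n\in N^+$ lie in the interior of $\Phi$. Then $\eu{n,n}<0$, and $c_n(\theta)\neq0$ for all general $\theta\in n^\perp$ near $\theta_n$.
\end{prop}

\begin{proof}
Lemma \ref{lem:orth} with $x=y=n$ gives $\eu{n,n}<0$. By Lemma \ref{lem:imag}, (G1) and (G2), there are no homomorphisms or extensions between different $X_a$. Let $x$ be the sum of those $\beta_a$ which lie in one $\sigma$-orbit. Then $(x,n-x)=0$, so $x=n$ by Lemma \ref{lem:orth}. Thus every average $\bar\beta_a$ is proportional to $n$, and every $\theta\in n^\perp$ vanishes on each $X_a$.

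Let $e$ be the dimension vector of a proper non-zero subrepresentation $E\subset X_a$. For $b\neq a$ we have $\Hom(X_b,E)=\Ext^1(E,X_b)=0$, so $\eu{\beta_b,e}\leq0\leq\eu{e,\beta_b}$. With (G3) we obtain
\[ \theta_n(\bar e)=\sum_b\big(\eu{\beta_b,e}-\eu{e,\beta_b}\big)<0. \]
These finitely many strict inequalities persist near $\theta_n$. Hence $W(n)$ contains a neighbourhood of $\theta_n$ in $n^\perp$. Now apply Proposition \ref{prop:HN}(c) and Theorem \ref{thm:walls}(c) to the primitive vector on the ray of $n$.
\end{proof}

\subsection{Outside the dense region}

\begin{prop}[Theorem \ref{thm:dense}(b)]
For any seed, a class $n\in N^+\setminus\Phi$ occurs if and only if some sequence of mutations takes it to a basis vector.
\end{prop}

\begin{proof}
Suppose $n$ occurs, and take a sequence of mutations which moves it out of $\RR^r_{\geq0}$. By Proposition \ref{prop:mut} its images lie in $N^+$ and occur, until one of them is a multiple of some $e_k$. So this must happen. The only multiple of $e_k$ that occurs is $e_k$ itself.

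Conversely, $\mathbf T_k$ exchanges $e_k$ and $-e_k$ and fixes $-e_j$ for $j\neq k$. So by Proposition \ref{prop:mut}, mutations preserve the set consisting of the occurring classes and the $-e_j$. This set contains the basis vectors of every seed.
\end{proof}

\begin{ex}\label{ex:markov}
New behaviour appears without acyclicity. Take $r=3$, $d_i=1$ and $\omega_{12}=\omega_{23}=\omega_{31}=2$. The vector $n=(1,1,1)$ is fixed by all mutations, so it lies in $\Phi$ and has connected support in every seed. But $\theta_n=0$, so any wall in $n^\perp$ would be incoming. Hence no multiple of $n$ occurs.
\end{ex}

\section{Applications to roots and quivers}

\subsection{Walls are orthogonal to roots}

\begin{proof}[Proof of Corollary \ref{cor:roots}]
Let $n$ be primitive. By Theorem \ref{thm:walls}, the general points of $n^\perp$ with $g_0^\theta\neq1$ are exactly those in $W(n)$. If there are any, their closure is the convex cone $W(n)$. As in the proof of Proposition \ref{prop:base}, $\Lambda_q$ then has a stable representation of class $n$ for large $q$. This representation is indecomposable. By \cite{Hub}, $n$ is a root of the Kac--Moody algebra whose Cartan matrix has off-diagonal entries $-|b_{ij}|$.
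\end{proof}

\begin{ex}
Take $d=(1,1,2)$, $\omega_{12}=\omega_{23}=2$ and $\omega_{13}=0$. This seed is wild.

For $n=(1,1,1)$ we have $\eu{n,n}=0$, and $W(n)$ is given in $n^\perp$ by $\theta(e_1)\leq0\leq\theta(e_3)$. At every general point of this cone, the classes with non-zero coefficient are $n,2n,4n,\dots$.

For $n=(2,2,1)$ we have $\eu{n,n}=-2$ and $(n,e_i)\leq0$ for all $i$. So $n$ is a Schur root of $\tilde Q$ \cite{Kac}, and by (G3) the point $\theta_n$ is interior to $W(n)$. Every multiple of $n$ has non-zero coefficient at every general point of $W(n)$.
\end{ex}

\subsection{Counting representations of valued quivers}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Semistable representations of class $n$ are stable, and their weighted count is rational in $q$ by the Harder--Narasimhan recursion. Let $\mathbf c\in\mathcal O$ be the coefficient of $z^n$ in $\log\mathbf g_0^\theta$. Comparing the coefficients of $Y^n$ in \eqref{eq:count} gives
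\[ (q-1)\sum_V\frac1{|\Aut V|}=v^{1-\eu{n,n}}\,\mathbf c(v). \]
At $v=1$ the right side equals $c_n(\theta)$. This is positive by Theorem \ref{thm:walls} and Proposition \ref{prop:pos}.
\end{proof}

\begin{ex}
For $d=(2,3)$, $\omega_{12}=6$ and $n=(1,1)$ the function is
\[ \frac{(q-1)(q^6-1)}{(q^2-1)(q^3-1)}=q^2-q+1. \]
So positivity at $q=1$ cannot be read off from the signs of the coefficients, as it can for quivers.
\end{ex}

\end{document}
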